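\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}

\title{A short proof of the sharp higher-order Cheeger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li recently proved that every weighted graph has $k$ disjoint vertex sets of
conductance $O(\sqrt{\lambda_k\log(k+1)})$, where $\lambda_k$ is the $k$th
eigenvalue of the normalized Laplacian. We give a short, self-contained proof,
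with the explicit bound $75\sqrt{\lambda_k\log(8k)}$. The multistage
construction of the original proof is replaced by a single exchange in a
largest family of disjoint sparse sets.
\end{abstract}

\section{Introduction}

Let $G=(V,w)$ be a finite graph with symmetric nonnegative weights $w_{uv}$
and positive degrees $d_v=\sum_u w_{uv}$. Loops are allowed. Write
$w(A,B)=\sum_{u\in A,\,v\in B}w_{uv}$ for disjoint sets $A,B$, and put
\[
 \vol(S)=\sum_{v\in S}d_v,\qquad \cut(S)=w(S,S^c),\qquad S^c=V\setminus S .
\]
The \emph{conductance} of a nonempty set $S$ is $\cut(S)/\vol(S)$.
Let $0=\lambda_1\le\dots\le\lambda_{|V|}$ be the eigenvalues of the normalized
Laplacian. Logarithms are natural.

\begin{theorem}\label{thm:main}
For every $1\le k\le|V|$ there are $k$ pairwise disjoint nonempty subsets of
$V$, each of conductance at most
\[
 75\sqrt{\lambda_k\log(8k)}\ \le\ 130\sqrt{\lambda_k\log(k+1)} .
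\]
\end{theorem}

The displayed inequality holds because $8k\le(k+1)^3$ and $75\sqrt3<130$.

\paragraph{Previous results.}
Lee, Oveis Gharan and Trevisan~\cite{LOT} found $k$ disjoint sets of
conductance $O(k^2)\sqrt{\lambda_k}$. They, and independently Louis,
Raghavendra, Tetali and Vempala~\cite{LRTV}, found $\Omega(k)$ disjoint sets
of conductance $O(\sqrt{\lambda_k\log k})$. The noisy hypercube shows that the
factor $\sqrt{\log k}$ is necessary \cite[Section~4.4]{LOT}. For exactly $k$
sets, Lau's book manuscript \cite[Theorem~7.17]{Lau} gives
$O((\log k)^{3/2})\sqrt{\lambda_k}$.

Theorem~\ref{thm:main}, with an unspecified absolute constant, is due to
Li~\cite{Li}. To our knowledge, Li's is the only publicly available proof.
Li reports that Lau obtained the same bound independently. We have seen
neither that proof nor Lau's manuscript, and our attributions to Lau
follow~\cite{Li}.

Li's proof selects vertex sets in $O(\log k)$ stages. Each stage uses dimension
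reduction, a random-ball partition and minimum cuts, and then passes to a
spectral subspace of a Gram matrix. A telescoping matrix identity and a
Rademacher--Menshov type maximal inequality combine the stages. A count of
local eigenvalues then produces the $k$ sets.

\paragraph{What is new.}
Our contribution is the proof, and in particular the following exchange
argument. Fix $\tau$ of order $\sqrt{\lambda_k\log(k+1)}$, and take a largest
family of disjoint sets of conductance at most $\tau$, each minimal under
inclusion. Say that $a$ of its members are internally expanding and $b$ are
not. Each of the latter splits in two, which gives $a+2b$ sets of conductance
at most $3\tau$. Now \emph{discard} these $b$ members. The span of the first
$k$ eigenfunctions has a $(k-a)$-dimensional subspace that almost vanishes on
the $a$ expanding members. Rounding it once gives $(k-a)/2$ new sets that avoid
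those members and meet the \emph{same} threshold $\tau$. The family was largest,
so $b\ge(k-a)/2$, that is, $a+2b\ge k$. The factor two gained by splitting pays
for the factor two lost in rounding.

This removes the stages, the nested projections, the matrix identity and the
maximal inequality. It also simplifies the rounding. We only need to count
sets, so one scalar second moment replaces the spectral analysis of the Gram
matrices of the cells. We use neither dimension reduction nor minimum cuts.
No result from the papers above is assumed, and we even include a proof of the
ordinary Cheeger inequality.

\paragraph{Borrowed ideas.}
Inequality~\eqref{eq:stable} and Lemma~\ref{lem:minimal}(a) are a form of Lau's
local-to-global lemma \cite[Lemma~7.18]{Lau}. Lemma~\ref{lem:minimal}(b) is a
standard uncrossing of cuts, and plays the role of \cite[Lemma~3.3]{Li}. A fixed
threshold, one linear constraint per piece, and the extraction of one or two
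sets from each piece all appear in~\cite{Li}. Extremal families of sparse sets
are used to obtain internal expansion in~\cite{OT,SZZ}. The plan of
partitioning the directions of the spectral embedding and then thresholding the
lengths comes from \cite{LOT,LRTV}. Our random partition is correlated sampling
\cite{Broder,KT} applied to Gaussian densities, a smooth version of the
random-ball partition of~\cite{CCGGP}.

\section{The exchange argument}

For $f,g:V\to\R$ put $\ip fg=\sum_vd_vf(v)g(v)$ and $\norm f^2=\ip ff$. For
Euclidean vectors we write $x\cdot y$ and $|x|$. Sums over $\{u,v\}$ run over
unordered pairs of distinct vertices. Let
\[
 \En_S(f)=\sum_{\{u,v\}\subseteq S}w_{uv}(f(u)-f(v))^2,\qquad \En=\En_V .
\]
Since $(y+z)^2\le2y^2+2z^2$, every $g:V\to\R$ satisfies
\begin{equation}\label{eq:plus}
 \sum_{\{u,v\}}w_{uv}(g(u)+g(v))^2\le2\norm g^2 .
\end{equation}

Write $\lambda=\lambda_k$. By the variational principle, there is a
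$k$-dimensional space $H$ of functions on which $\En(f)\le\lambda\norm f^2$. If
$\lambda=0$, then $G$ has at least $k$ connected components, and these prove the
theorem. So assume $\lambda>0$, and fix
\[
 L=\log(8k)>2,\qquad \tau=25\sqrt{\lambda L}.
\]
A nonempty set $S\subseteq V$ is called
\begin{itemize}
\item \emph{sparse} if $\cut(S)\le\tau\vol(S)$;
\item \emph{minimal} if it is sparse and has no sparse proper subset;
\item \emph{expanding} if
 $w(A,S\setminus A)\ge\tau\min\{\vol(A),\vol(S\setminus A)\}$ for all
 $A\subseteq S$.
\end{itemize}

Minimal sets are cheap to split, and cheap to remove from other sets.

\begin{lemma}\label{lem:minimal}
\textup{(a)} If $S$ is minimal and $A\subseteq S$, then
$\cut(A)\le\tau\vol(A)+2w(A,S\setminus A)$.

\textup{(b)} If $U$ is a union of disjoint minimal sets and $T\subseteq V$, then
\[
 \cut(T\setminus U)\le\cut(T)+\tau\vol(T\cap U).
\]
\end{lemma}

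\begin{proof}
Let $S$ be minimal and $A\subseteq S$. Then
\begin{equation}\label{eq:stable}
 w(A,S^c)-w(A,S\setminus A)=\cut(S)-\cut(S\setminus A)\le\tau\vol(A).
\end{equation}
Indeed, this is trivial if $A$ is empty. Otherwise minimality gives
$\cut(S\setminus A)\ge\tau\vol(S\setminus A)$, while $\cut(S)\le\tau\vol(S)$.
Adding $2w(A,S\setminus A)$ to \eqref{eq:stable} proves (a).

For (b), take $A=T\cap S$. Since $T\setminus S\subseteq S^c$ and
$S\setminus A\subseteq T^c$,
\[
 \cut(T\setminus S)-\cut(T)=w(A,T\setminus S)-w(A,T^c)
 \le w(A,S^c)-w(A,S\setminus A)\le\tau\vol(T\cap S).
\]
Now remove from $T$, one at a time, the minimal sets that make up $U$.
\end{proof}

The next lemma is the ordinary Cheeger inequality, with its usual proof
(see, e.g., \cite[Chapter~2]{Chung}).

\begin{lemma}\label{lem:cheeger}
If $S$ is expanding and $\ip f{\one_S}=0$, then
$\tau^2\norm{f\one_S}^2\le2\En_S(f)$.
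\end{lemma}

\begin{proof}
Let $c$ be a degree-weighted median of $f$ on $S$. Let $g_+,g_-$ be the positive
and negative parts of $(f-c)\one_S$. Each $g\in\{g_+,g_-\}$ has support of
volume at most $\vol(S)/2$. Apply the definition of expansion to $A=\{g^2>s\}$
and integrate over $s>0$. With Cauchy--Schwarz and \eqref{eq:plus}, this gives
\[
 \tau\norm g^2\le\sum_{\{u,v\}\subseteq S}w_{uv}\,|g(u)^2-g(v)^2|
 \le\sqrt{2\En_S(g)}\,\norm g .
\]
So $\tau^2\norm{g_\pm}^2\le2\En_S(g_\pm)$. Add these two inequalities, and use
$\En_S(g_+)+\En_S(g_-)\le\En_S(f)$ and
$\norm{g_+}^2+\norm{g_-}^2=\norm{f\one_S}^2+c^2\vol(S)$.
\end{proof}

The last ingredient is a rounding statement that may lose half of the sets. We
prove it in Section~\ref{sec:rounding}.

\begin{proposition}\label{prop:half}
Let $U$ be a union of disjoint minimal sets, possibly empty. Let
$f_1,\dots,f_\ell$ be orthonormal functions, $1\le\ell\le k$, with
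$\En(f_i)\le\lambda$ and $\norm{f_i\one_U}^2\le1/40$ for all $i$. Then
$V\setminus U$ contains at least $\ell/2$ disjoint sparse sets.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a family of disjoint sparse sets with as many members as possible, and
shrink each member to a minimal set. Suppose that $a$ of these minimal sets are
expanding and $b$ are not.

A member $S$ that is not expanding has a partition into nonempty parts $A,A'$
with $w(A,A')<\tau\min\{\vol(A),\vol(A')\}$. By Lemma~\ref{lem:minimal}(a), both
parts have conductance at most $3\tau$. We therefore have $a+2b$ disjoint
nonempty sets of conductance at most $3\tau=75\sqrt{\lambda L}$. It remains to
show that $a+2b\ge k$, and we may assume that $\ell=k-a$ is positive.

Let $U$ be the union of the $a$ expanding members. Since $\dim H=k$, there are
orthonormal $f_1,\dots,f_\ell\in H$ that are orthogonal to the indicators of
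these $a$ sets. Summing Lemma~\ref{lem:cheeger} over these sets gives
\[
 \norm{f_i\one_U}^2\le\frac{2\En(f_i)}{\tau^2}\le\frac{2}{625L}<\frac1{40}.
\]
By Proposition~\ref{prop:half}, there are at least $\ell/2$ disjoint sparse sets
outside $U$. Together with the $a$ expanding members, they form a family of
disjoint sparse sets. No such family has more than $a+b$ members. Hence
$\ell/2\le b$, and $k=a+\ell\le a+2b$.
\end{proof}

\section{Finding half of the sets}\label{sec:rounding}

Given a partition of $V$, write $u\sim v$ if $u$ and $v$ lie in the same cell.

\begin{lemma}\label{lem:partition}
For any unit vectors $(x_v)_{v\in V}$ in $\R^\ell$, there is a random partition
of $V$ such that, for all $u,v\in V$,
\[
 \Prob[u\not\sim v]\le\sqrt{8L}\,|x_u-x_v|,\qquad
 \Prob[u\sim v]\le(x_u\cdot x_v)^2+\frac1{8k}.
\]
\end{lemma}

\begin{proof}
Let $p_v$ be the Gaussian density on $\R^\ell$ with mean $\sqrt{8L}\,x_v$ and
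identity covariance. The region $R_v=\{(z,y):0<y<p_v(z)\}$ under its graph has
Lebesgue measure one. Draw an infinite sequence of independent uniform points
from $\bigcup_vR_v$, and label $v$ by the index of the first point in $R_v$.
The cells are the sets of vertices with equal labels.

Fix $u,v$. Let $\delta=\sqrt{8L}\,|x_u-x_v|$ be the distance between the two
means, and let $\omega=\int\min\{p_u,p_v\}$ be the measure of $R_u\cap R_v$. We
have $u\sim v$ exactly when the first point in $R_u\cup R_v$ lies in
$R_u\cap R_v$. Thus $\Prob[u\sim v]=\omega/(2-\omega)$.

Splitting the integral along the hyperplane that bisects the means gives
$\omega=\Prob[|Z|\ge\delta/2]$, where $Z$ is a standard normal variable. The
density of $Z$ is less than $1/2$, so
$\Prob[u\not\sim v]\le2(1-\omega)\le\delta$. This is the first bound.

For the second, put $\rho=x_u\cdot x_v$. Completing the square gives
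\[
 \Prob[u\sim v]\le\omega\le\int\sqrt{p_up_v}=e^{-\delta^2/8}=e^{-2L(1-\rho)} .
\]
If $\rho\le1/2$, this is at most $e^{-L}=1/(8k)$. If $\rho>1/2$, it is at most
$e^{-4(1-\rho)}\le\rho^2$, because $L>2$ and
$\log\rho\ge1-1/\rho\ge-2(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Write $F_v=(f_1(v),\dots,f_\ell(v))=r_vx_v$, where $r_v=|F_v|$ and $x_v$ is a
unit vector, chosen arbitrarily if $F_v=0$. Define the \emph{mass} of a set $B$
by $m(B)=\sum_{v\in B}d_vr_v^2$. The hypotheses give
\begin{equation}\label{eq:data}
 m(V)=\ell,\qquad m(U)\le\frac\ell{40},\qquad
 \sum_{\{u,v\}}w_{uv}|F_u-F_v|^2\le\lambda\ell .
\end{equation}
Partition $V$ into cells $B$ by Lemma~\ref{lem:partition}. Call $B$ \emph{good}
if $B\setminus U$ contains a sparse set, and \emph{bad} otherwise. Let $N$ be
the number of good cells. It suffices to show that $\Ex N\ge\ell/2$.

\medskip\noindent\emph{Step 1: level sets have small boundary.}
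Put $B_s=\{v\in B:r_v^2>s\}$ and
\[
 X=\sum_B\int_0^\infty\cut(B_s)\,ds .
\]
A pair $\{u,v\}$ with $r_u\ge r_v$ contributes $w_{uv}(r_u^2-r_v^2)$ to $X$ if
$u\sim v$, and $w_{uv}(r_u^2+r_v^2)$ otherwise. The identity
$|F_u-F_v|^2=(r_u-r_v)^2+r_ur_v|x_u-x_v|^2$ shows that both $r_u-r_v$ and
$r_v|x_u-x_v|$ are at most $|F_u-F_v|$. So the expected contribution is at most
$w_{uv}$ times
\[
 r_u^2-r_v^2+2r_v^2\sqrt{8L}\,|x_u-x_v|
 \le(1+\sqrt{8L})\,(r_u+r_v)\,|F_u-F_v| .
\]
Sum over all pairs. By Cauchy--Schwarz, \eqref{eq:plus} and \eqref{eq:data},
\[
 \Ex X\le(1+\sqrt{8L})\sqrt{2\ell}\,\sqrt{\lambda\ell}
 =(\sqrt2+4\sqrt L)\sqrt\lambda\,\ell\le\frac{\tau\ell}5 .
\]

\medskip\noindent\emph{Step 2: good cells carry most of the mass.}
If $B$ is bad, then no set $B_s\setminus U$ is sparse. By
Lemma~\ref{lem:minimal}(b),
\[
 \tau\vol(B_s\setminus U)\le\cut(B_s\setminus U)
 \le\cut(B_s)+\tau\vol(B_s\cap U).
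\]
Thus $\vol(B_s)\le\cut(B_s)/\tau+2\vol(B_s\cap U)$. Integrating over $s>0$ and
summing over the bad cells, we get
\[
 \Ex\sum_{B\text{ bad}}m(B)\le\frac{\Ex X}\tau+2m(U)
 \le\frac\ell5+\frac\ell{20}=\frac\ell4 .
\]

\medskip\noindent\emph{Step 3: there are many good cells.}
Summing over ordered pairs, orthonormality gives
$\sum_{u,v}d_ud_v(F_u\cdot F_v)^2=\sum_{i,j}\ip{f_i}{f_j}^2=\ell$. Hence, by
Lemma~\ref{lem:partition},
\[
 \Ex\sum_Bm(B)^2=\sum_{u,v}d_ud_v\,r_u^2r_v^2\,\Prob[u\sim v]
 \le\ell+\frac{\ell^2}{8k}\le\frac{9\ell}8 .
\]
By Step 2 and Cauchy--Schwarz,
\[
 \Bigl(\frac{3\ell}4\Bigr)^2\le\Bigl(\Ex\sum_{B\text{ good}}m(B)\Bigr)^2
 \le\Ex N\cdot\Ex\sum_Bm(B)^2\le\frac{9\ell}8\,\Ex N .
\]
Therefore $\Ex N\ge\ell/2$. This proves the proposition and completes the proof
of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Broder}
A.~Z. Broder, On the resemblance and containment of documents,
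\emph{Compression and Complexity of Sequences}, 1997.

\bibitem{CCGGP}
M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha and S.~Plotkin, Approximating a finite
metric by a small number of tree metrics, \emph{FOCS}, 1998.

\bibitem{Chung}
F.~R.~K. Chung, \emph{Spectral Graph Theory}, CBMS Regional Conference Series in
Mathematics 92, American Mathematical Society, 1997.

\bibitem{KT}
J.~Kleinberg and \'E.~Tardos, Approximation algorithms for classification
problems with pairwise relationships: metric labeling and Markov random fields,
\emph{J. ACM} 49(5), 2002.

\bibitem{Lau}
L.~C. Lau, book manuscript on spectral graph theory, Section~7.7, as cited
in~\cite{Li}.

\bibitem{LOT}
J.~R. Lee, S.~Oveis Gharan and L.~Trevisan, Multiway spectral partitioning and
higher-order Cheeger inequalities, \emph{J. ACM} 61(6), 2014. arXiv:1111.1055.

\bibitem{Li}
Y.~Li, A sharp higher-order Cheeger inequality, arXiv:2609.35369, 2026.

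\bibitem{LRTV}
A.~Louis, P.~Raghavendra, P.~Tetali and S.~Vempala, Many sparse cuts via higher
eigenvalues, \emph{STOC}, 2012. arXiv:1111.0965.

\bibitem{OT}
S.~Oveis Gharan and L.~Trevisan, Partitioning into expanders, \emph{SODA}, 2014.

\bibitem{SZZ}
H.~Sun, Y.~Zhang and Y.~Zhou, Faster cluster decomposition with stronger
bi-criteria guarantee, arXiv:2611.06008, 2026.

\end{thebibliography}

\end{document}
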